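\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,algorithm,algorithmic,fullpage}

\def\real{\mathbb{R}}
\def\cA{\mathcal{A}} \def\cB{\mathcal{B}} \def\cC{\mathcal{C}}
\def\cG{\mathcal{G}} \def\cP{\mathcal{P}} \def\cS{\mathcal{S}} \def\cT{\mathcal{T}}
\def\bPhi{\mathbf{\Phi}} \def\bPi{\mathbf{\Pi}} \def\bJ{\mathbf{J}}
\def\bxi{\boldsymbol{\xi}}
\def\va{\mathbf{a}} \def\vb{\mathbf{b}} \def\vc{\mathbf{c}} \def\ve{\mathbf{e}}
\def\vf{\mathbf{f}} \def\vg{\mathbf{g}} \def\vh{\mathbf{h}} \def\vp{\mathbf{p}}
\def\vr{\mathbf{r}} \def\vs{\mathbf{s}} \def\vt{\mathbf{t}} \def\vu{\mathbf{u}}
\def\vv{\mathbf{v}} \def\vw{\mathbf{w}} \def\vx{\mathbf{x}} \def\vy{\mathbf{y}}
\def\vz{\mathbf{z}} \def\zero{\mathbf{0}} \def\one{\mathbf{1}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\newtheorem{THEO}{Theorem}
\newtheorem{LEMM}{Lemma}
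\newtheorem{DEFI}{Definition}
\newtheorem{COROLLARY}{Corollary}

\begin{document}

\title{{\bf The Sharp Threshold for Signal Recovery\\ on Incoherent Manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two signals are drawn from $\epsilon$-incoherent manifolds, and their sum is measured by a matrix with restricted isometry constant $\delta$. Hegde and Baraniuk showed that their projected gradient method, SPIN, recovers both signals if $\delta<(1-11\epsilon)/(3+7\epsilon)$. We prove that the same algorithm, with the same step size, converges geometrically and stably whenever $\delta<(1-2\epsilon)/(3-2\epsilon)$. We also prove that this curve is the limit of efficient recovery. At every point above it, any randomized algorithm needs exponentially many projections in the worst case, and recovery is NP-hard under randomized reductions even if the projections are supplied as polynomial-time programs. Finally, a randomized method succeeds for all $\delta,\epsilon<1$, at a cost that matches the lower bound up to a constant factor in the exponent.
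\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Signal recovery from linear measurements}

Many methods for compressive sensing and source separation use a signal model only through a routine that finds the nearest point of the model. This makes them applicable to sparse vectors, parametric image families and arbitrary nonconvex sets alike. It also invites the question of how much such a routine can achieve.

We study this question in the setting of Hegde and Baraniuk~\cite{HB}. Let $\cA,\cB\subset\real^N$ be two manifolds, not necessarily smooth. The task is to estimate $\va^*\in\cA$ and $\vb^*\in\cB$ from
\begin{equation}
\vz=\bPhi(\va^*+\vb^*)+\ve, \label{eq:meas}
\end{equation}
where $\bPhi\in\real^{M\times N}$ is known and $\ve$ is noise. Two parameters, defined in Section~\ref{sec:geom}, describe the difficulty: the incoherence $\epsilon$ of the manifolds and the restricted isometry constant $\delta$ of $\bPhi$ on their sum. Noiseless measurements determine $(\va^*,\vb^*)$ whenever $\delta<1$ and $\epsilon<1$. The main theorem of~\cite{HB} states that {\em Successive Projections onto INcoherent manifolds} (SPIN) finds this pair when
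\begin{equation}
\delta<\frac{1-11\epsilon}{3+7\epsilon}. \label{eq:old}
\end{equation}
The gap between identifiability and (\ref{eq:old}) has three possible sources.
\begin{enumerate}
\item (Analysis) SPIN might converge well outside the region (\ref{eq:old}).
\item (Algorithm) Where SPIN fails, another method might succeed with the same projections, perhaps by using momentum, preconditioning or randomness.
\item (Access) Where all such methods fail, one might succeed by inspecting the programs that compute the projections.
\end{enumerate}
We show that the first accounts for the gap up to an explicit curve, and that in the worst case neither of the others allows efficient recovery beyond it. Precise versions of the following statement appear in Section~\ref{sec:main}.

\begin{THEO}[Recovery threshold]
\label{thm:informal}
Fix $\delta,\epsilon\in[0,1)$. If
\begin{equation}
\delta<\frac{1-2\epsilon}{3-2\epsilon}, \label{eq:cond}
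\end{equation}
then SPIN converges geometrically to $(\va^*,\vb^*)$ on every noiseless instance. If the reverse strict inequality holds, then every algorithm that accesses $\cA,\cB$ through projections needs $e^{\Omega(N)}$ of them on some noiseless instance. In that case, unless $\mathrm{NP}=\mathrm{RP}$, there is no polynomial-time recovery algorithm even when the projections are given as polynomial-time programs.
\end{THEO}

\subsection{Prior Work}

For one manifold, projected gradient descent succeeds when $\delta<1/3$. This was proved for sparse vectors by Garg and Khandekar~\cite{GK} and for general manifolds by Shah and Chandrasekaran~\cite{SC}; Blumensath~\cite{Blu} has a related result for unions of subspaces. Hegde and Baraniuk~\cite{HB} extended this line of argument to two manifolds, and remarked that their constants could probably be improved.

The strongest earlier guarantee that we know for arbitrary sets comes from Golbabaee and Davies~\cite[Theorem~1]{GD}. They prove geometric convergence of projected gradient descent when the upper and lower (squared) embedding constants of the matrix have ratio less than~2. SPIN is projected gradient descent on $\cA\times\cB$ for the matrix $[\bPhi~~\bPhi]$. By Lemma~\ref{lem:embed} below, their theorem therefore applies when $(1+\delta)(1+\epsilon)<2(1-\delta)(1-\epsilon)$, that is, when $\delta<(1-3\epsilon)/(3-\epsilon)$. Condition (\ref{eq:cond}) removes the factor $1+\epsilon$ and is strictly weaker for every $0<\epsilon<1/2$; see Table~\ref{tab:compare}. Our convergence proof starts from the same projection inequality as these works. Its new step is to apply the restricted isometry to the sum of the {\em new} error in one component and the {\em old} error in the other.

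\begin{table}[t]
\centering
\begin{tabular}{llcccc}
\hline
Source & Upper limit on $\delta$ & Range of $\epsilon$ & $\epsilon=0.05$ & $\epsilon=0.2$ & $\epsilon=0.4$\\
\hline
\cite{HB} & $(1-11\epsilon)/(3+7\epsilon)$ & $\epsilon<1/11$ & 0.134 & none & none\\
\cite{GD} on $\cA\times\cB$ & $(1-3\epsilon)/(3-\epsilon)$ & $\epsilon<1/3$ & 0.288 & 0.143 & none\\
This paper (sharp) & $(1-2\epsilon)/(3-2\epsilon)$ & $\epsilon<1/2$ & 0.310 & 0.231 & 0.091\\
\hline
\end{tabular}
\caption{{\small\sl Recovery conditions for arbitrary pairs of incoherent manifolds.}}
\label{tab:compare}
\end{table}

The closest optimality results concern restricted families of algorithms. Liu and Barber~\cite{LB} give necessary and sufficient conditions for iterative thresholding, and Traonmilin, Aujol and Guennec~\cite{TAG} optimize over generalized projected gradient methods. Our lower bounds hold for all algorithms, and we are not aware of an earlier bound of this kind even for one manifold. Other work on demixing relies on additional structure, such as convex penalties and random relative orientations~\cite{MT}, or sparsity in orthonormal bases~\cite{SH,ZS}.

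Several of our tools are standard. The query lower bounds use the resisting oracle method of Nemirovski and Yudin~\cite{NY}, together with concentration of a hidden random direction. The hardness proof combines the Valiant--Vazirani theorem~\cite{VV} with list decoding~\cite{Sudan,GS}; the device of encoding an NP witness by a list-decodable code appears in~\cite{KS}. The randomized method is a form of random search~\cite{Matyas}, analyzed by the Gaussian shift argument from Talagrand's proof of the dual Sudakov inequality~\cite[Section~3.3]{LT}.

\subsection{Setup}

Vectors and matrices are written in bold, and all norms and inner products are Euclidean. As in~\cite{HB}, the word {\em manifold} carries no smoothness requirement; here it means any nonempty closed subset of $\real^N$. We write $\cA\pm\cB=\{\va\pm\vb:\va\in\cA,\vb\in\cB\}$. For $\delta,\epsilon\in[0,1)$ we set
\begin{equation}
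m=(1-\delta)(1-\epsilon),\qquad
\alpha=\frac{1+\delta}{m}-1=\frac{2\delta}{1-\delta}+\frac{1+\delta}{1-\delta}\cdot\frac{\epsilon}{1-\epsilon}. \label{eq:alpha}
\end{equation}
Condition (\ref{eq:cond}) is equivalent to $\alpha<1$, and the reverse strict inequality to $\alpha>1$.

\section{Geometric Assumptions}
\label{sec:geom}

Our three assumptions are those of~\cite{HB}. We treat $\epsilon$ and $\delta$ as upper bounds that need not be attained.

\subsection{Manifold incoherence}

\begin{DEFI}
The manifolds $\cA,\cB$ are {\em $\epsilon$-incoherent} if $|\ip{\vu}{\vv}|\le\epsilon\norm{\vu}\norm{\vv}$ for all $\vu\in\cA-\cA$ and $\vv\in\cB-\cB$.
\end{DEFI}

Two of our results also use a measure of the size of a manifold.

\begin{DEFI}
Let $\cS(\cA)$ be the set of normalized secants $\vu/\norm{\vu}$ with $\zero\ne\vu\in\cA-\cA$. Put $|\bxi|_\cA=\sup_{\vu\in\cS(\cA)}|\ip{\bxi}{\vu}|$, or zero if $\cA$ is a point. The {\em secant width} of $\cA$ is $\omega(\cA)=\mathbb{E}|\bxi|_\cA$, where $\bxi$ is a standard Gaussian vector.
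\end{DEFI}

Always $\omega(\cA)^2\le N$, and $\omega(\cA)^2$ serves as an intrinsic dimension.

\subsection{Restricted isometry}

\begin{DEFI}
The matrix $\bPhi$ has the {\em restricted isometry property} (RIP) on $\cC$ with constant $\delta$ if
$(1-\delta)\norm{\vh}^2\le\norm{\bPhi\vh}^2\le(1+\delta)\norm{\vh}^2$ for all $\vh\in\cC-\cC$.
A {\em $(\delta,\epsilon)$-instance} is a problem (\ref{eq:meas}) in which $\cA,\cB$ are $\epsilon$-incoherent and $\bPhi$ has the RIP on $\cC=\cA+\cB$ with constant $\delta$.
\end{DEFI}

\begin{LEMM}
\label{lem:embed}
In a $(\delta,\epsilon)$-instance, all $\vu\in\cA-\cA$ and $\vv\in\cB-\cB$ satisfy
\begin{gather}
m\left(\norm{\vu}^2+\norm{\vv}^2\right)\le\norm{\bPhi(\vu+\vv)}^2\le(1+\delta)(1+\epsilon)\left(\norm{\vu}^2+\norm{\vv}^2\right), \label{eq:joint}\\
\norm{\bPhi\vu}^2\le(1+\delta)\norm{\vu}^2,\qquad \norm{\bPhi\vv}^2\le(1+\delta)\norm{\vv}^2. \label{eq:single}
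\end{gather}
\end{LEMM}
{\em Proof.} The vectors $\vu$, $\vv$ and $\vu+\vv$ all lie in $\cC-\cC$. Apply the RIP to each, and use $2|\ip{\vu}{\vv}|\le\epsilon(\norm{\vu}^2+\norm{\vv}^2)$. \qed

For iterates $(\va_k,\vb_k)$ we denote the error and the residual by
\[
d_k=\left(\norm{\va_k-\va^*}^2+\norm{\vb_k-\vb^*}^2\right)^{1/2},\qquad \vr_k=\vz-\bPhi(\va_k+\vb_k).
\]
When $(\va_k,\vb_k)\in\cA\times\cB$, (\ref{eq:joint}) shows that each controls the other:
\begin{equation}
\sqrt m\,d_k-\norm{\ve}\le\norm{\vr_k}\le\sqrt{(1+\delta)(1+\epsilon)}\,d_k+\norm{\ve}. \label{eq:resid}
\end{equation}

\subsection{Projections onto manifolds}

The projection $\cP_\cA(\vx)$ is a point of $\cA$ nearest to $\vx$, with ties broken arbitrarily. For $\gamma\ge0$, a {\em $\gamma$-approximate projection} of $\vx$ is any $\va'\in\cA$ with $\norm{\va'-\vx}^2\le\norm{\cP_\cA(\vx)-\vx}^2+\gamma$.

\begin{LEMM}
\label{lem:proj}
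If $\va^*\in\cA$ and $\va'$ is a $\gamma$-approximate projection of $\va^*+\bxi$ onto $\cA$, then
\[
\norm{\va'-\va^*}^2\le2\ip{\bxi}{\va'-\va^*}+\gamma.
\]
\end{LEMM}
{\em Proof.} Expand the left side of $\norm{\va'-\va^*-\bxi}^2\le\norm{\bxi}^2+\gamma$. \qed

\begin{DEFI}
A {\em projection algorithm} receives $\bPhi,\vz,\delta,\epsilon$, evaluates $\cP_\cA$ and $\cP_\cB$ at adaptively chosen points of $\real^N$, and returns a pair $(\widehat\va,\widehat\vb)\in\real^N\times\real^N$. Each evaluation is a {\em query}. The algorithm may use randomness and unlimited computation between queries.
\end{DEFI}

\section{The SPIN Algorithm and Its Optimality}
\label{sec:main}

Algorithm~\ref{alg:spin} recalls SPIN. Our main result concerns this algorithm without modification.

\begin{algorithm}[t]
\caption{SPIN (Hegde and Baraniuk~\cite{HB})}
\label{alg:spin}
\begin{algorithmic}
\STATE Start from $\va_0=\vb_0=\zero$, with step size $\eta$
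\FOR{$k=0,1,2,\ldots$}
\STATE $\vg_k\leftarrow\eta\,\bPhi^T\big(\vz-\bPhi(\va_k+\vb_k)\big)$
\STATE $\va_{k+1}\leftarrow\cP_\cA(\va_k+\vg_k)$,\quad $\vb_{k+1}\leftarrow\cP_\cB(\vb_k+\vg_k)$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{THEO}[Main result]
\label{thm:main}
Suppose that $\delta<(1-2\epsilon)/(3-2\epsilon)$. On every $(\delta,\epsilon)$-instance, SPIN with step size $\eta=1/(1+\delta)$ and $\gamma$-approximate projections satisfies
\begin{equation}
d_k\le\alpha^{(k-1)/2}d_1+\frac{C\norm{\ve}+2\sqrt\gamma}{1-\sqrt\alpha}\quad(k\ge1),\qquad C=\frac{2\sqrt{(1+\delta)(1+\epsilon)}}{m}. \label{eq:main}
\end{equation}
If $\zero\in\cA\cap\cB$, then the first term may be replaced by $\alpha^{k/2}(\norm{\vz}+\norm{\ve})/\sqrt m$.
\end{THEO}

By (\ref{eq:resid}), this also gives a residual bound of the type stated in~\cite{HB}. The rate improves along with the range. With $\theta=\frac{1+\delta}{1-\delta}\cdot\frac{\epsilon}{1-\epsilon}$, the contraction factor for squared errors is $(\frac{2\delta}{1-\delta}+6\theta)/(1-4\theta)$ in~\cite{HB}, and $\alpha=\frac{2\delta}{1-\delta}+\theta$ here. At $\delta=0.1$ and $\epsilon=0.05$, these are about $0.82$ and $0.29$.

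The next theorem shows that the hypothesis cannot be relaxed at any point of the curve.

\begin{THEO}[Converse]
\label{thm:lower}
Fix $\delta,\epsilon\in[0,1)$. The following hold for noiseless $(\delta,\epsilon)$-instances with finite $\cA,\cB$ and $\norm{\va^*}=\norm{\vb^*}=1$.
\begin{enumerate}
\item[(i)] Let $\alpha\ge1$. There are an instance and a tie-breaking rule for which SPIN, with any step sizes, has $\norm{\va_k-\va^*}\ge1$ for all $k$. Likewise, for $n\ge2$, every deterministic projection algorithm making at most $n-2$ queries has $\norm{\widehat\va-\va^*}\ge1$ for some instance with $N=2n+2$ and some tie-breaking rule.
\item[(ii)] Let $\alpha>1$ and $\tau_0=(\sqrt\alpha-1)/(\sqrt\alpha+1)$. For every $n\ge1$ and every randomized projection algorithm making at most $T$ queries, there is an instance with $N=4n+2$ on which
\[
\Pr\left[\norm{\widehat\va-\va^*}\le1/2\right]\le(T+1)\,e^{-\tau_0^2n/8}.
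\]
\item[(iii)] Let $\alpha>1$. Suppose that a randomized polynomial-time algorithm, given $\bPhi$, $\vz$ and the code of polynomial-time programs for the exact projections $\cP_\cA,\cP_\cB$, achieves $\norm{\widehat\va-\va^*}\le1/2$ with probability at least $1/2$ on every instance. Then $\mathrm{NP}=\mathrm{RP}$.
\end{enumerate}
\end{THEO}

Part (iii) refers to the Turing model. All numbers in it belong to a real number field that depends only on $\delta,\epsilon$, so arithmetic and comparisons are exact. The running time of the projection programs is bounded by one fixed polynomial in the lengths of the program and the query.

Theorems~\ref{thm:main} and~\ref{thm:lower} together give Theorem~\ref{thm:informal}. In particular, SPIN succeeds on all noiseless $(\delta,\epsilon)$-instances {\em if and only if} (\ref{eq:cond}) holds. The thresholds at the two ends of the curve are $\epsilon=1/2$ for $\delta=0$, and $\delta=1/3$ for $\epsilon=0$.

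It remains to determine the cost of recovery above the curve. Algorithm~\ref{alg:rand} replaces the gradient by a Gaussian perturbation.

\begin{algorithm}[t]
\caption{Randomly perturbed projections}
\label{alg:rand}
\begin{algorithmic}
\STATE Start from $\va_0=\cP_\cA(\zero)$, $\vb_0=\cP_\cB(\zero)$, with a bound $\omega\ge\max\{1,\omega(\cA),\omega(\cB)\}$
\FOR{$k=0,1,2,\ldots$}
\STATE $\sigma\leftarrow\norm{\vr_k}/(48\omega)$; draw independent standard Gaussian vectors $\vg,\vg'\in\real^N$
\STATE $\va'\leftarrow\cP_\cA(\va_k+\sigma\vg)$,\quad $\vb'\leftarrow\cP_\cB(\vb_k+\sigma\vg')$
\STATE $(\va_{k+1},\vb_{k+1})\leftarrow$ whichever of $(\va',\vb')$ and $(\va_k,\vb_k)$ has the smaller residual norm
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{THEO}[Beyond the threshold]
\label{thm:beyond}
Let $\delta,\epsilon\in[0,1)$ be arbitrary. On every $(\delta,\epsilon)$-instance and for every $0<\nu<\norm{\vr_0}$, Algorithm~\ref{alg:rand} reaches, and thereafter maintains, $d_k\le(\nu+5\norm{\ve})/\sqrt m$ after an expected number of iterations at most
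\[
2\exp\left(1800\,\omega^2/m\right)\left\lceil\log_2(\norm{\vr_0}/\nu)\right\rceil.
\]
\end{THEO}

This count does not depend on $N$. The constant 1800 has not been optimized, and the purpose of the theorem is to identify the order of the exponent. The instances of Theorem~\ref{thm:lower}(ii) have secant widths at most $\sqrt{4n+2}$. Hence, for fixed $\delta,\epsilon$, the worst-case number of projections needed to reduce the error by a large constant factor is $O(1)$ below the curve and $e^{\Theta(\omega^2)}$ above it.

\section{Analysis}
\label{sec:theory}

\subsection{Convergence of SPIN}

\begin{LEMM}
\label{lem:iter}
Let $1/(2m)<\eta\le1/(1+\delta)$ and put $\alpha_\eta=1/(\eta m)-1\in[0,1)$. If $(\va_k,\vb_k)\in\cA\times\cB$, then a SPIN step with $\gamma$-approximate projections gives
\[
d_{k+1}\le\sqrt{\alpha_\eta}\,d_k+C\norm{\ve}+2\sqrt\gamma.
\]
\end{LEMM}
{\em Proof.} Write $\vu=\va_k-\va^*$, $\vv=\vb_k-\vb^*$, $\vu'=\va_{k+1}-\va^*$ and $\vv'=\vb_{k+1}-\vb^*$. Then $\vg_k=\eta\bPhi^T(\ve-\bPhi(\vu+\vv))$. Lemma~\ref{lem:proj} with $\bxi=\vu+\vg_k$ reads
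\[
\norm{\vu'-\vu}^2-\norm{\vu}^2\le2\ip{\vg_k}{\vu'}+\gamma.
\]
Add the corresponding inequality for $\cB$ and divide by $\eta$:
\begin{equation}
\frac{\norm{\vu'-\vu}^2+\norm{\vv'-\vv}^2}{\eta}+2\ip{\bPhi(\vu'+\vv')}{\bPhi(\vu+\vv)}
\le\frac{d_k^2+2\gamma}{\eta}+2\ip{\ve}{\bPhi(\vu'+\vv')}. \label{eq:basic}
\end{equation}
The key step is the following identity, which is checked by expanding the four squares:
\begin{align}
2\ip{\bPhi(\vu'+\vv')}{\bPhi(\vu+\vv)}
={}&\norm{\bPhi(\vu'+\vv)}^2+\norm{\bPhi(\vu+\vv')}^2\nonumber\\
&-\norm{\bPhi(\vu'-\vu)}^2-\norm{\bPhi(\vv'-\vv)}^2. \label{eq:cross}
\end{align}
We have $\vu'-\vu=\va_{k+1}-\va_k\in\cA-\cA$, and similarly $\vv'-\vv\in\cB-\cB$. By (\ref{eq:single}) and $1+\delta\le1/\eta$, the two subtracted squares sum to at most the first term of (\ref{eq:basic}). By (\ref{eq:joint}), the other two squares sum to at least
\[
m\left(\norm{\vu'}^2+\norm{\vv}^2\right)+m\left(\norm{\vu}^2+\norm{\vv'}^2\right)=m\left(d_{k+1}^2+d_k^2\right).
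\]
Thus the left side of (\ref{eq:basic}) is at least $m(d_{k+1}^2+d_k^2)$. The noise term on the right is at most $mC\norm{\ve}d_{k+1}$, by the Cauchy--Schwarz inequality and (\ref{eq:joint}). Dividing by $m$ and using $1/(\eta m)<2$, we get
\[
d_{k+1}^2\le\alpha_\eta d_k^2+4\gamma+C\norm{\ve}d_{k+1}.
\]
For nonnegative numbers, $t^2\le X+Yt$ implies $t\le\sqrt X+Y$. The lemma follows. \qed

{\em Proof of Theorem~\ref{thm:main}.} For $\eta=1/(1+\delta)$ we have $\alpha_\eta=\alpha<1$. The iterates lie in $\cA\times\cB$ for all $k\ge1$, so iterating Lemma~\ref{lem:iter} and summing the geometric series gives (\ref{eq:main}). If $\zero\in\cA\cap\cB$, we may start at $k=0$, where (\ref{eq:resid}) gives $d_0\le(\norm{\vz}+\norm{\ve})/\sqrt m$. \qed

\subsection{From Lipschitz graphs to recovery problems}

All our hard instances come from one construction, in which $\alpha$ reappears as a squared Lipschitz constant. Call a nonempty closed set $\cG\subset\real^{n'}\times\real^n$ an {\em $\alpha$-graph} if
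\begin{equation}
\norm{\vy}^2\le\alpha\norm{\vp}^2\qquad\text{for all }(\vp,\vy)\in\cG-\cG. \label{eq:graph}
\end{equation}
We allow $Q$ components for later use. Until Section~\ref{sec:many}, only $Q=2$ is needed.

\begin{LEMM}
\label{lem:graph}
Let $\alpha>0$ be given by (\ref{eq:alpha}), let $Q\ge2$, and let $N=Q(n'+n)$. There are linear isometries $\bJ_1,\ldots,\bJ_Q:\real^{n'}\times\real^n\to\real^N$ and a matrix $\bPhi$ such that, for every $\alpha$-graph $\cG$:
\begin{enumerate}
\item[(a)] the sets $\bJ_i\cG$ are pairwise $\epsilon/(Q-1)$-incoherent;
\item[(b)] $\bPhi$ has the RIP on $\bJ_1\cG+\cdots+\bJ_Q\cG$ with constant $\delta$;
\item[(c)] $\bPhi\sum_i\bJ_i(\zero,\vw)=\zero$ for every $\vw\in\real^n$.
\end{enumerate}
\end{LEMM}
{\em Proof.} Put $\rho=\epsilon(1+\alpha)/\alpha$. By (\ref{eq:alpha}),
\begin{equation}
(1-\rho)\alpha=(1-\epsilon)(1+\alpha)-1=\frac{2\delta}{1-\delta}, \label{eq:rho}
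\end{equation}
so $0\le\rho\le1$. Let $\vc_1,\ldots,\vc_Q$ be the coordinate vectors of $\real^Q$, let $\one$ be their sum, and set
\[
\vf_i=\sqrt{1+\frac{\rho}{Q-1}}\left(\vc_i-\frac{\one}{Q}\right)+\sqrt{1-\rho}\;\frac{\one}{Q}.
\]
The first summand is orthogonal to $\one$, and direct computation gives $\norm{\vf_i}=1$ and $\ip{\vf_i}{\vf_j}=-\rho/(Q-1)$ for $i\ne j$. Identify $\real^N$ with $(\real^Q\otimes\real^{n'})\times(\real^Q\otimes\real^n)$, and define
\[
\bJ_i(\vp,\vy)=(\vc_i\otimes\vp,\ \vf_i\otimes\vy),\qquad \bPhi=\sqrt{1+\delta}\;\bPi,
\]
where $\bPi$ is the orthogonal projector with nullspace $\{(\zero,\one\otimes\vy):\vy\in\real^n\}$. Part (c) holds because $\sum_i\vf_i$ is a multiple of $\one$.

Let $\vs_i=(\vp_i,\vy_i)\in\cG-\cG$ for each $i$. By (\ref{eq:graph}), $\norm{\vy_i}^2\le\frac{\alpha}{1+\alpha}\norm{\vs_i}^2$. Hence, for $i\ne j$,
\[
|\ip{\bJ_i\vs_i}{\bJ_j\vs_j}|=\frac{\rho\,|\ip{\vy_i}{\vy_j}|}{Q-1}\le\frac{\epsilon}{Q-1}\norm{\vs_i}\norm{\vs_j},
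\]
which is (a). For (b), let $\vh=\sum_i\bJ_i\vs_i$. The projector leaves the first block unchanged, so $\norm{\bPi\vh}^2\ge\sum_i\norm{\vp_i}^2$. By (\ref{eq:graph}) and (\ref{eq:rho}),
\[
\norm{\vh-\bPi\vh}^2=\frac{1-\rho}{Q}\Big\|\sum_i\vy_i\Big\|^2\le(1-\rho)\alpha\sum_i\norm{\vp_i}^2\le\frac{2\delta}{1-\delta}\norm{\bPi\vh}^2.
\]
Thus $\frac{1-\delta}{1+\delta}\norm{\vh}^2\le\norm{\bPi\vh}^2\le\norm{\vh}^2$. Multiplying by $1+\delta$ gives (b). \qed

An $\alpha$-graph $\cG$ that contains a point $(\zero,\vw)$ with $\norm{\vw}=1$ therefore yields the $(\delta,\epsilon)$-instance
\begin{equation}
\cA=\bJ_1\cG,\quad\cB=\bJ_2\cG,\quad\va^*=\bJ_1(\zero,\vw),\quad\vb^*=\bJ_2(\zero,\vw),\quad\vz=\zero. \label{eq:inst}
\end{equation}
Neither $\bPhi$ nor $\vz$ depends on $\vw$. Since $\bJ_i$ is an isometry, the projection of $\vx$ onto $\bJ_i\cG$ is $\bJ_i\cP_\cG(\bJ_i^T\vx)$. Writing $\bJ_i^T\vx=(\vp,\vy)$, we call $\vy$ the {\em probe} of this query. The probe $\vy$ of the output is defined in the same way from $\bJ_1^T\widehat\va$, and it satisfies $\norm{\widehat\va-\va^*}\ge\norm{\vy-\vw}$. In particular,
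\begin{equation}
\ip{\vy}{\vw}\le\tfrac12\norm{\vy}\quad\Longrightarrow\quad\norm{\widehat\va-\va^*}^2\ge\norm{\vy}^2-\norm{\vy}+1\ge\tfrac34. \label{eq:far}
\end{equation}

\subsection{Query lower bounds}

{\em Proof of Theorem~\ref{thm:lower}(i).} Take $n'=1$ and $\cG=\{(1,\zero),(-1,\zero),(0,\vw)\}$. This is an $\alpha$-graph for every unit vector $\vw$, since $\alpha\ge1$. If $\vy\perp\vw$, then the squared distance from $(p,\vy)$ to $(0,\vw)$ is $p^2+\norm{\vy}^2+1$, while that to the nearer of $(\pm1,\zero)$ is $(|p|-1)^2+\norm{\vy}^2$. The latter point is therefore a valid projection.

Run the algorithm, answering each query with the nearer of $(\pm1,\zero)$, and with $(1,\zero)$ when $p=0$. The queries and the output give at most $n-1$ probes. Choose $\vw$ orthogonal to all of them. The answers are then valid for the instance (\ref{eq:inst}), and the output probe gives $\norm{\widehat\va-\va^*}\ge\norm{\vy-\vw}\ge1$.

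For SPIN, note that $\vz=\zero$ and that $\bPhi^T\bPhi$ preserves the subspace of vectors with zero second block. By induction, all iterates and queries stay in this subspace. Every probe is zero, so any $\vw$ works for all $k$. \qed

A random query of large norm would find $\vw$ in this three-point example. When $\alpha>1$, there is room to add decoy points that intercept such queries.

\begin{LEMM}[Decoys]
\label{lem:decoy}
Let $\alpha>1$ and $0<\tau\le\tau_0$, and let $\cT\subset\real^n$ be a nonempty finite set of unit vectors. With $\phi(\vt)=(\frac45,\frac35\vt)\in\real^{n+1}$, put
\[
\cG_0=\{(\pm(1-\tau)\phi(\vt),\ \tau\vt):\vt\in\cT\},\qquad\cG_\vw=\cG_0\cup\{(\zero,\vw)\}.
\]
For every unit vector $\vw$, the set $\cG_\vw$ is an $\alpha$-graph. Moreover, if
\begin{equation}
\ip{\vy}{\vw}\le\tau\max_{\vt\in\cT}\ip{\vy}{\vt}, \label{eq:hidden}
\end{equation}
then for every $\vp$, some point of $\cG_0$ is strictly closer to $(\vp,\vy)$ than $(\zero,\vw)$ is.
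\end{LEMM}
{\em Proof.} The condition $\tau\le\tau_0$ means that $(1+\tau)/(1-\tau)\le\sqrt\alpha$. A decoy and the point $(\zero,\vw)$ are at distance $1-\tau$ in the first block and at most $1+\tau$ in the second, so their difference satisfies (\ref{eq:graph}). For two decoys, note that
\[
\norm{\phi(\vt)-\phi(\vt')}=\tfrac35\norm{\vt-\vt'},\qquad\norm{\phi(\vt)+\phi(\vt')}\ge\tfrac85\ge\tfrac35\norm{\vt-\vt'}.
\]
Their distance in the second block is thus at most $\frac{5\tau}{3(1-\tau)}\le\frac{1+\tau}{1-\tau}$ times their distance in the first.

For the last claim, take the decoy with the maximizing $\vt$ and with the sign that makes $\pm\ip{\vp}{\phi(\vt)}\ge0$. Its inner product with $(\vp,\vy)$ is at least $\ip{\vy}{\vw}$, and its squared norm is $(1-\tau)^2+\tau^2<1$. So it is strictly closer than $(\zero,\vw)$. \qed

{\em Proof of Theorem~\ref{thm:lower}(ii).} Take $\tau=\tau_0$, and let $\cT$ be a finite set of unit vectors that comes within distance 1 of every unit vector. Then $\max_{\vt\in\cT}\ip{\vy}{\vt}\ge\norm{\vy}/2$ for all $\vy$. Draw $\vw$ uniformly from $\{\pm n^{-1/2}\}^n$ and form the instance (\ref{eq:inst}) from $\cG_\vw$. Here $n'=n+1$, so $N=4n+2$. Break ties among decoys by a fixed ordering of $\cG_0$.

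Fix the random seed of the algorithm. Consider a reference run in which queries are answered by projecting onto $\cG_0$. If this run does not return within $T$ queries, stop it and assign it the output zero. Its at most $T+1$ probes do not depend on $\vw$. By Hoeffding's inequality, each of them satisfies
\[
\Pr\left[\ip{\vy}{\vw}>\tfrac{\tau}{2}\norm{\vy}\right]\le e^{-\tau^2n/8}.
\]
Suppose that none of these events occurs. Then every probe satisfies (\ref{eq:hidden}). By Lemma~\ref{lem:decoy} and induction on the queries, the true run coincides with the reference run, and (\ref{eq:far}) gives $\norm{\widehat\va-\va^*}>1/2$. The success probability over the seed and $\vw$ is therefore at most $(T+1)e^{-\tau^2n/8}$. The same bound holds for some fixed $\vw$. \qed

\subsection{Hardness with explicit projections}

We use two published results.
\begin{itemize}
\item (Unique solutions~\cite{VV}.) Suppose that a randomized polynomial-time algorithm finds, with probability at least $1/2$, the satisfying assignment of every Boolean formula that has exactly one. Then $\mathrm{NP}=\mathrm{RP}$.
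\item (List decoding~\cite{Sudan,GS}.) Given $L_2$ distinct points of $\mathbb{F}_q^2$ and positive integers $\ell,L_1$ with $L_1^2>2\ell L_2$, one can list, in time polynomial in $q$ and $L_2$, all polynomials of degree at most $\ell$ whose graphs contain at least $L_1$ of the points. The points may share first coordinates.
\end{itemize}
The vector $\vw$ will encode a satisfying assignment. The projection program does not know $\vw$, but it can decode $\vw$ from any query whose answer requires it.

\medskip
{\em Proof of Theorem~\ref{thm:lower}(iii).} By decreasing $\delta,\epsilon$ slightly if necessary, we may assume that they are rational and that $\alpha>1$ still holds. The entries of $\bJ_1,\bJ_2,\bPhi$ then lie in the fixed field $\mathbb{Q}(\sqrt{1+\delta},\sqrt{1+\rho},\sqrt{1-\rho})$. Fix a power of two $D\ge4$ with $\tau=2/D\le\tau_0$.

{\em The instance.} Let $F$ be a formula in $\ell$ variables with exactly one satisfying assignment $s\in\{0,1\}^\ell$. Let $q$ be the least power of 4 exceeding $2\ell D^6$, and put
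\[
n=q^2,\qquad L_1=q/D^2,\qquad L_2=qD^2.
\]
Then $L_1,L_2$ are powers of 4, $L_2\le n$, and $L_1^2>2\ell L_2$. Index the coordinates of $\real^n$ by $\mathbb{F}_q^2$. Let $\Gamma\subset\mathbb{F}_q^2$ be the graph of the polynomial $\pi_s(X)=\sum_{j=1}^\ell s_jX^{j-1}$, and let $\vw$ be the indicator vector of $\Gamma$ divided by $\sqrt q$. Let $\cT$ consist of all vectors with exactly $L$ nonzero entries, each equal to $\pm L^{-1/2}$, for $L\in\{L_1,L_2\}$. Form the instance (\ref{eq:inst}) from $\cG_\vw$. All points of $\cG_\vw$ are rational.

{\em Decoding a probe.} For $\vy\in\real^n$, let $H$ index $L_2$ entries of largest magnitude. Let $\mathrm{List}(\vy)$ be the set of polynomials of degree at most $\ell$ whose graphs meet $H$ in at least $L_1$ points. This list is computable in polynomial time. We claim that
\begin{equation}
\pi_s\notin\mathrm{List}(\vy)\quad\Longrightarrow\quad\vy\text{ satisfies (\ref{eq:hidden})}. \label{eq:list}
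\end{equation}
Let $\Sigma_L$ be the sum of the $L$ largest magnitudes in $\vy$, so that
\[
Y:=\max_{\vt\in\cT}\ip{\vy}{\vt}=\max\left\{\Sigma_{L_1}/\sqrt{L_1},\ \Sigma_{L_2}/\sqrt{L_2}\right\}.
\]
If $\pi_s$ is not listed, then $|\Gamma\cap H|<L_1$. Each entry outside $H$ has magnitude at most $\Sigma_{L_2}/L_2$. Hence
\[
\ip{\vy}{\vw}\le\frac{1}{\sqrt q}\left(\Sigma_{L_1}+\frac{q\,\Sigma_{L_2}}{L_2}\right)\le\left(\sqrt{\frac{L_1}{q}}+\sqrt{\frac{q}{L_2}}\right)Y=\tau Y,
\]
which proves (\ref{eq:list}).

{\em The projection program.} Given $(\vp,\vy)$, first find a nearest decoy. All decoys have the same norm, so for each of the two signs this amounts to maximizing a linear function over $\cT$, which is done by sorting. Next compute $\mathrm{List}(\vy)$, and test whether any member encodes an assignment that satisfies $F$. If one does, construct $\vw$ and return the nearer of $(\zero,\vw)$ and the decoy. Otherwise return the decoy, which is correct by (\ref{eq:list}) and Lemma~\ref{lem:decoy}. This computes $\cP_{\cG_\vw}$, and hence $\cP_\cA$ and $\cP_\cB$, exactly and in polynomial time. The programs, the matrix $\bPhi$ and $\vz=\zero$ can all be written down in polynomial time from $F$ alone.

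{\em The reduction.} Apply the assumed recovery algorithm, and let $\vy$ be the probe of its output. If $\norm{\widehat\va-\va^*}\le1/2$, then (\ref{eq:far}) gives $\ip{\vy}{\vw}>\norm{\vy}/2\ge\tau Y$. By (\ref{eq:list}), $\pi_s\in\mathrm{List}(\vy)$. We thus find $s$ in polynomial time with probability at least $1/2$, and so $\mathrm{NP}=\mathrm{RP}$. \qed

\subsection{Recovery beyond the threshold}

{\em Proof of Theorem~\ref{thm:beyond}.} Condition on the current iterate, and suppose that $r=\norm{\vr_k}>4\norm{\ve}$. We show that the next step halves the residual norm with probability at least $p_0=\frac12\exp(-1800\,\omega^2/m)$.

Let $\mathcal{K}=\{(\bxi,\bxi')\in\real^{2N}:|\bxi|_\cA+|\bxi'|_\cB\le4\omega\}$. This set is symmetric about the origin, and by Markov's inequality its standard Gaussian measure is at least $1/2$. Let $\varphi$ be the standard Gaussian density. For every $\vs\in\real^{2N}$, symmetry gives
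\[
\Pr\left[(\vg,\vg')+\vs\in\mathcal{K}\right]=e^{-\norm{\vs}^2/2}\int_{\mathcal{K}}\cosh(\ip{\vx}{\vs})\,\varphi(\vx)\,d\vx\ge\tfrac12e^{-\norm{\vs}^2/2}.
\]
Take $\vs=(\va_k-\va^*,\vb_k-\vb^*)/\sigma$. By (\ref{eq:resid}), $d_k\le5r/(4\sqrt m)$, and so $\norm{\vs}^2/2\le\frac{25}{32}\cdot48^2\,\omega^2/m=1800\,\omega^2/m$.

Thus, with probability at least $p_0$, the two queries are $\va^*+\sigma\bxi$ and $\vb^*+\sigma\bxi'$ with $(\bxi,\bxi')\in\mathcal{K}$. In this event, Lemma~\ref{lem:proj} gives $\norm{\va'-\va^*}\le2\sigma|\bxi|_\cA$ and $\norm{\vb'-\vb^*}\le2\sigma|\bxi'|_\cB$. By (\ref{eq:single}) and $1+\delta<2$,
\[
\norm{\vz-\bPhi(\va'+\vb')}\le\sqrt2\cdot8\sigma\omega+\norm{\ve}\le\frac{\sqrt2}{6}r+\frac r4<\frac r2.
\]
The residual norm never increases, and each halving takes at most $1/p_0$ iterations in expectation. After at most $\lceil\log_2(\norm{\vr_0}/\nu)\rceil$ halvings we have $\norm{\vr_k}\le\max\{\nu,4\norm{\ve}\}$. The error bound follows from (\ref{eq:resid}). \qed

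\section{Applications}
\label{sec:app}

We revisit two applications from~\cite{HB}, and then treat the extension to several manifolds that was suggested there.

\subsection{Sparse representations in pairs of bases}

Consider two orthonormal bases with mutual coherence $\mu$, the largest absolute inner product between a vector of one and a vector of the other. Let $\cA$ consist of the $K_1$-sparse signals in the first basis, and $\cB$ of the $K_2$-sparse signals in the second.

\begin{COROLLARY}[Pairs of bases]
If $\sqrt{K_1K_2}<1/(4\mu)$, and in particular if $K_1+K_2<1/(2\mu)$, then SPIN with $\eta=1$ and input $\va^*+\vb^*$ converges geometrically to $(\va^*,\vb^*)$.
\end{COROLLARY}
{\em Proof.} Unit secants have at most $2K_1$ and $2K_2$ nonzero coefficients, so their coefficient vectors have $\ell_1$ norms at most $\sqrt{2K_1}$ and $\sqrt{2K_2}$. As in~\cite[Lemma~4]{HB}, we may therefore take $\epsilon=2\mu\sqrt{K_1K_2}<1/2$. Apply Theorem~\ref{thm:main} with $\bPhi$ the identity and $\delta=0$. \qed

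The condition in~\cite{HB} is $K_1+K_2<1/(11\mu)$. The gap to the guarantee $K_1+K_2<(\sqrt2-\frac12)/\mu$ for $\ell_1$ minimization~\cite{EB} thus shrinks from a factor of about 10 to less than 2.

\subsection{Gaussian measurements of general manifolds}

For models such as articulation manifolds, the RIP is usually obtained from a random matrix. Let $\mathbf{G}\in\real^{M\times N}$ have independent standard Gaussian entries, and let $b_M\ge\sqrt{M-1}$ be the expected norm of one of its columns. We use Gordon's theorem~\cite{Gordon}, combined with Gaussian concentration: with probability at least $1-2e^{-t^2/2}$, every $\vh\in\cS(\cC)$ satisfies $|\norm{\mathbf{G}\vh}-b_M|\le\omega(\cC)+t$.

\begin{COROLLARY}[Pairs of manifolds]
Let $\cA,\cB$ be $\epsilon$-incoherent with $\epsilon<1/2$, and let their secant widths be at most $\omega$. Let $t>0$, $\bPhi=\mathbf{G}/b_M$ and
\[
M\ge1+\frac{49(3\omega+t)^2}{(1-2\epsilon)^2}.
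\]
With probability at least $1-2e^{-t^2/2}$, Theorem~\ref{thm:main} applies with $\delta=\frac{15}{49}(1-2\epsilon)$, simultaneously for all $\va^*,\vb^*,\ve$.
\end{COROLLARY}
{\em Proof.} A unit secant $\vu+\vv$ of $\cC$ has $\norm{\vu}^2+\norm{\vv}^2\le1/(1-\epsilon)\le2$. Hence $|\bxi|_\cC\le\sqrt2(|\bxi|_\cA+|\bxi|_\cB)$ and $\omega(\cC)\le3\omega$. With the stated probability, $|\norm{\bPhi\vh}-1|\le s:=(1-2\epsilon)/7$ on $\cS(\cC)$. The RIP then holds with constant $2s+s^2\le\frac{15}{49}(1-2\epsilon)<\frac{1-2\epsilon}{3-2\epsilon}$. \qed

The restriction $\epsilon<1/2$ cannot be overcome by taking more measurements. For $\delta=0$, the construction of Lemma~\ref{lem:graph} has $\rho=1$ and $\va^*+\vb^*=\zero$. The lower bounds then persist when the sum is observed in full.

\subsection{More than two manifolds}
\label{sec:many}

Let $\vz=\bPhi\sum_{i=1}^Q\va_i^*+\ve$ with $\va_i^*\in\cA_i$. We use a greedy block rule in the spirit of~\cite{CHLZ}. Start from any points $\va_i\in\cA_i$. In each iteration, compute the residual $\vr=\vz-\bPhi\sum_i\va_i$ and the $Q$ candidates $\va_i'=\cP_{\cA_i}(\va_i+\bPhi^T\vr/(1+\delta))$. Carry out only the one replacement $\va_i\leftarrow\va_i'$ that gives the smallest residual norm.

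\begin{THEO}[Several manifolds]
Let $\cA_1,\ldots,\cA_Q$ be pairwise $\epsilon/(Q-1)$-incoherent, and let $\bPhi$ have the RIP on their sum with constant $\delta$. If (\ref{eq:cond}) holds, then after $k$ greedy iterations
\[
\norm{\vr_k}^2\le\left(1-\frac{1-\sqrt\alpha}{Q}\right)^k\norm{\vr_0}^2+\frac{\norm{\ve}^2}{(1-\sqrt\alpha)^2},\qquad
\sum_i\norm{\va_i-\va_i^*}^2\le\frac{\norm{\ve-\vr_k}^2}{m}.
\]
Conversely, Theorem~\ref{thm:lower}(ii) and (iii) hold for every fixed $Q\ge2$, with $N=Q(2n+1)$ in (ii).
\end{THEO}
{\em Proof.} Put $\vu_i=\va_i-\va_i^*$, so that $\bPhi\sum_i\vu_i=\ve-\vr$. Pairwise incoherence gives $\norm{\sum_i\vu_i}^2\ge(1-\epsilon)\sum_i\norm{\vu_i}^2$, and the RIP then gives the second inequality.

The increment $\vh=\va_i'-\va_i$ minimizes $(1+\delta)\norm{\vh}^2-2\ip{\vr}{\bPhi\vh}$ over $\vh\in\cA_i-\va_i$. Applying the RIP and comparing with $\vh=-\vu_i$, we obtain
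\[
\norm{\vr-\bPhi(\va_i'-\va_i)}^2\le\norm{\vr}^2+2\ip{\vr}{\bPhi\vu_i}+(1+\delta)\norm{\vu_i}^2.
\]
The smallest left side is at most the average of the right sides. Since $1+\delta=(1+\alpha)m$, the next residual $\vr'$ satisfies
\begin{align*}
Q\left(\norm{\vr'}^2-\norm{\vr}^2\right)&\le2\ip{\vr}{\ve-\vr}+(1+\alpha)\norm{\ve-\vr}^2\\
&=\norm{\ve}^2-\norm{\vr}^2+\alpha\norm{\ve-\vr}^2\le-(1-\sqrt\alpha)\norm{\vr}^2+\frac{\norm{\ve}^2}{1-\sqrt\alpha}.
\end{align*}
The last step uses $\alpha\norm{\ve-\vr}^2\le\sqrt\alpha\norm{\vr}^2+\frac{\alpha}{1-\sqrt\alpha}\norm{\ve}^2$ and $\alpha\le\sqrt\alpha$. Iterating gives the first inequality.

For the converse, use all $Q$ isometries of Lemma~\ref{lem:graph} in (\ref{eq:inst}). The proofs involve only $\cG_\vw$ and the probes, so they carry over, with $\sqrt{1+\rho/(Q-1)}$ in place of $\sqrt{1+\rho}$ in the number field. \qed

\section{Discussion}
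\label{sec:conc}

Under incoherence and restricted isometry alone, the worst-case complexity of separating two signals is governed by the single number $\alpha$. For $\alpha<1$ it bounds the contraction of SPIN. For $\alpha>1$ it measures the room available for hiding the solution behind decoys.

{\bf\em Step size.} Exact knowledge of $\delta$ is unnecessary. By Lemma~\ref{lem:iter}, every step size with $1/(2m)<\eta\le1/(1+\delta)$ gives geometric convergence. This interval is nonempty precisely when (\ref{eq:cond}) holds.

{\bf\em One manifold.} Set $\epsilon=0$, $\cA=\cG_\vw$, $\cB=\{\zero\}$ and $\bPhi(\vp,\vy)=\sqrt{1+\delta}\,\vp$. The RIP follows from (\ref{eq:graph}), because $1+\alpha=(1+\delta)/(1-\delta)$, and the proofs of Theorem~\ref{thm:lower} apply. The constant $1/3$ of~\cite{SC}, and the equivalent ratio 2 of~\cite{GD}, are thus also optimal among efficient algorithms for arbitrary sets.

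{\bf\em Scope of the converse.} Our lower bounds are worst-case statements, and the hard models are finite sets. They do not exclude better thresholds for particular models, such as sparse vectors, or for random matrices. We do not know the threshold for connected smooth manifolds with controlled curvature and volume.

{\bf\em The critical curve.} At $\alpha=1$, SPIN can fail and deterministic algorithms need $\Omega(N)$ queries, but we have not determined the randomized complexity. It also remains open how the exponent vanishes as $\alpha$ decreases to 1. Theorem~\ref{thm:lower}(ii) gives an exponent of order $(\alpha-1)^2\omega^2$, whereas the one in Theorem~\ref{thm:beyond} stays of order $\omega^2$.

\end{document}
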